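# Sum-free subsets of the lattice cube: the exact maximum, sharp stability, and the Cameron–Erdős conjecture in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $d\ge2$ and all large $n$, we determine the largest sum-free subsets of $\{1,\dots,n\}^d$ exactly. We prove a stability theorem with optimal dependence on the deficit, and an asymptotic formula for the number of sum-free subsets. The formula implies the counting conjecture of Elsholtz and Rackham in every dimension.

## 1. Introduction

A set is *sum-free* if it contains no solution of $x+y=z$. Let $[n]=\{1,\dots,n\}$. Let $M=M_d(n)$ be the largest size of a sum-free subset of $[n]^d$, and let $\mathrm{sf}_d(n)$ be the number of such subsets. Write $\sigma(x)$ for the sum of the coordinates of $x$. Let $c_d$ be the largest volume of a slab $\{x\in[0,1]^d:u\le\sigma(x)<2u\}$, and from now on let $u$ be the maximising value.

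### Previous results

**Size.** The problem of finding $M_d(n)$ is due to Aydinian and Cameron, and is Problem 6 in Green's list [G3]. Cameron [C] showed that $M_2(n)\ge\lfloor 3n(n+1)/5\rfloor$. Elsholtz and Rackham [ER] proved $M_2(n)=\frac35n^2+O(n)$, and Lepsveridze and Sun [LS] found the limiting density for $d=3,4$. Keevash and Lim [KL] proved $M_d(n)=c_dn^d+O(n^{d-1})$ for all $d$.

**Structure.** Liu, Wang, Wilkes and Yang proved qualitative stability in the plane.

**Theorem A** [LWWY, Theorem 1.2]. *For each $\gamma>0$ there is $\delta>0$ such that, for large $n$, every sum-free $A\subseteq[n]^2$ with $|A|>(\frac35-\delta)n^2$ lies in $\{(\frac45-\gamma)n\le\sigma<(\frac85+\gamma)n\}$.*

**Number.** Green [G1] and Sapozhenko [Sa] proved the Cameron–Erdős conjecture, $\mathrm{sf}_1(n)=O(2^{M_1(n)})$. Elsholtz and Rackham [ER, Conjecture 2] conjectured that $\mathrm{sf}_d(n)=2^{c_dn^d+O(n^{d-1})}$. Ghosal [Gh] proved this for $d=2$, and proved $\mathrm{sf}_d(n)=2^{M+o(n^d)}$ in general.

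To our knowledge, neither the exact maximum nor the order of magnitude of $\mathrm{sf}_d(n)$ was known for any $d\ge2$, and no stability theorem was known for $d\ge3$.

### New results

A point with a coordinate equal to $n$ is never a summand, and a point with a coordinate equal to $1$ is never a sum. This allows a slab to be enlarged. Given $\lambda\in\mathbb R_{>0}^d$ and $T>0$, call a lattice point $x$

- *low* if $x\in[1,n-1]^d$ and $\lambda\cdot x<T$;
- *high* if $x\in[2,n]^d$ and $\lambda\cdot x\ge2T$.

Let $S(\lambda,T)$ consist of the points of $[n]^d$ that are neither low nor high. If $x+y=z$ in $[n]^d$, then $x$ is low, $y$ is low, or $z$ is high. So $S(\lambda,T)$ is sum-free. For integers $1\le t\le dn$ put $S_t=S(\mathbf 1,t)$.

Throughout, $d\ge2$ is fixed and $n$ is sufficiently large. Positive constants $c,C$, and those implied by $O,\ll,\asymp$, depend only on $d$ unless indicated.

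**Theorem 1 (exact maximum).** *Every sum-free $A\subseteq[n]^d$ with $|A|\ge M-cn$ is contained in some $S_t$. Hence $M=\max_t|S_t|$, and the extremal sets are exactly the largest sets $S_t$.*

**Theorem 2 (stability).** *Let $A\subseteq[n]^d$ be sum-free and put $\Delta=M-|A|$.*

*(a) $|A\triangle S_{\lfloor un\rfloor}|\ll\sqrt{\Delta n^d}+n^{d-1}$.*

*(b) For each fixed $\varepsilon>0$, we have $|A\triangle S(\lambda,T)|\ll_\varepsilon\Delta$ for some $\lambda,T$ with $\|\lambda-\mathbf 1\|_\infty\le\varepsilon$ and $|T/n-u|\le\varepsilon$.*

*(c) There is $c_0=c_0(d)>0$ such that if $\Delta\le c_0n^{d-1}$, then $|A\triangle S_t|\ll\Delta$ for some integer $t=un+O(\sqrt n)$.*

Varying $t$ in $S_t$ shows that the square root in (a) is needed. Deleting points from an extremal set shows that the bounds in (b) and (c) have the best possible order.

**Theorem 3 (counting).** *At most $2^{M-cn}$ sum-free subsets of $[n]^d$ lie in no $S_t$. Moreover,*
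$$\mathrm{sf}_d(n)=\bigl(1+O(2^{-cn})\bigr)\sum_{t=1}^{dn}2^{|S_t|}\asymp 2^{M}.$$

For $d=2$ and $n/2+1\le t\le n$,
$$|S_t|=n^2-\binom{t-1}2-\binom{2n-2t+2}2=\frac{3n(n+1)}5+\frac{1-(10t-8n-9)^2}{40}.$$
Thus, for large $n$,
$$M_2(n)=\Bigl\lfloor\frac{3n(n+1)}5\Bigr\rfloor,\qquad \mathrm{sf}_2(n)\sim 2^{3n(n+1)/5}\sum_{j\equiv 2n+1\ (\mathrm{mod}\ 10)}2^{(1-j^2)/40}.$$

### Method

We build on the fibre inequality of [LS] and on the theorem of [KL] that slices of the cube can be coupled. There are three main additions. Section 3 proves that the resulting linear inequality is rigid, with a constant independent of $n$. Section 4 treats the boundary fibres with no additive loss. Section 5 builds containers whose cost is proportional to a weighted distance from the nearest slab.

Apart from textbook facts, the proofs use only Theorem A (for $d=2$), the hypergraph container theorem, and Green's removal lemma.

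## 2. Slice estimates

Let $f_k$ be the density of a sum of $k$ independent uniform $[0,1]$ variables. It is log-concave and symmetric about $k/2$. For $k\ge2$ it is Lipschitz, and
$$\#\{x\in\{0,\dots,m\}^k:\sigma(x)=a\}=m^{k-1}\bigl(f_k(a/m)+O(1/m)\bigr).\tag{1}$$

Put $v=d-2u$. The number $u$ is the unique solution in $(d/3,d/2)$ of $f_d(u)=2f_d(d-2u)$. For $d=2$ we have $u=4/5$ and $v=2/5$. Set
$$(u_1,u_2,u_3)=(u,u,v),\qquad \rho_i(x)=f_{d-1}(u_i-x)/f_d(u_i).$$

The case $x=0$ of the next inequality is essentially [KL, Lemma 3.1], whose proof is computer-assisted. We give a direct proof.

**Lemma 2.1.** *Let $d\ge3$. Then $u<3d/8$. For each $i$ and all $0\le x\le(u-1)/2$, we have $\rho_i(-x)\ge c$ and*
$$2\sum_{j\ne i}\rho_j(1+2x)\le(1-c)\rho_i(-x).$$

*Proof.* Write $g=f_{d-1}$. We first prove $u<3d/8$ and the case $x=0$, which amounts to
$$2g(u-1)+4g(v-1)<g(u),\qquad 2g(u-1)<g(v).\tag{2}$$

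For $d=3$, we have $f_3(9/8)=39/64>2f_3(3/4)$, so $u<9/8$. Then $g(u-1)<1/8$, $g(v-1)=0$, and $g(u),g(v)>3/4$.

For $d=4$, we have $f_4(3/2)=23/48>2f_4(1)$, so $u<3/2$. Then $g(u-1)<1/8$, $g(v-1)<1/18$, and $g(u),g(v)\ge1/2$. In both cases (2) follows.

Let $d\ge5$. For $0<s<d$, the function $\rho(x)=g(s-x)/f_d(s)$ is a log-concave probability density on $[0,1]$ with mean $s/d$. Let $q$ be a density on $[0,1]$ proportional to $e^{-\alpha x}$, with mean at least $s/d$. Then $\rho(1)\le q(1)$: otherwise $\{\rho>q\}$ would be an interval containing $1$, and $\rho$ would have the larger mean.

We have $q(1)=\alpha/(e^\alpha-1)$, and $q$ has mean $(1-q(1))/\alpha$. Taking $\alpha=1.55$ and $\alpha=2.13$ gives
$$\rho(1)<0.42\quad(s\le3d/8),\qquad \rho(1)<0.29\quad(s\le d/3).$$
The B-spline recurrence $(d-1)f_d(s)=sg(s)+(d-s)g(s-1)$ gives
$$(\log f_d)'(s)=\rho(0)-\rho(1)=\frac{d-1-d\rho(1)}s .$$
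Hence $f_d(3d/8)/f_d(d/4)\ge(3/2)^{1.9}>2$, and so $u<3d/8$. The same identity gives
$$\rho_1(0)>1.43>2(0.42+0.29),\qquad \rho_3(0)>1.8>4\cdot0.42,$$
which proves (2).

For general $x$, we have $0<u_i+x\le(3u-1)/2<d-1$, so $\rho_i(-x)\ge c$. If $\{i,j,k\}=\{1,2,3\}$, then symmetry and unimodality give
$$\frac{g(u_j-1-2x)}{g(u_i+x)}\le\frac{g(u_j-1-x)}{g(u_j-1-x+u_k)}.$$
By log-concavity the right side is largest at $x=0$. ∎

## 3. Rigidity

Fix $k,m\ge1$ and nonnegative integers $a_1,a_2,a_3$ with sum $km$. Let $P_i=\{x\in\{0,\dots,m\}^k:\sigma(x)=a_i\}$. A *table* is a triple $(x^1,x^2,x^3)\in P_1\times P_2\times P_3$ with sum $m\mathbf 1$, viewed as a $3\times k$ matrix. A *coupling* is a probability measure on tables under which each row $x^i$ is uniform on $P_i$.

**Lemma 3.1** (Keevash–Lim [KL]). *A coupling always exists.*

We need a particular construction. Like that of [KL], it uses a stationary distribution.

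*Proof.* The case $k=1$ is trivial. Let $k=2$. The first entry of row $i$ ranges over an interval with centre $a_i/2$ and length $l_i=\min(a_i,2m-a_i)$. These lengths have even sum and satisfy the triangle inequalities. If $a_1\ge m$, say, then $l_1=l_2+l_3$.

By the Clebsch–Gordan rule, the tensor product of the irreducible representations of $SU(2)$ of dimensions $l_i+1$ contains an invariant unit vector. The squared moduli of its coordinates in the product weight basis form a probability distribution on triples of weights with sum zero. By Schur's lemma the three partial traces are scalar, so the marginals are uniform. This gives a coupling. For each triple of row sums, fix a coupling that maximises the least mass of a table.

For $k\ge3$, consider the following Markov chain on the nonempty finite set of tables. Choose a uniformly random pair of columns, and resample it from the fixed two-column coupling with the same row sums. Each row by itself performs an irreducible symmetric Markov chain on $P_i$. So any stationary distribution $\mu$ is a coupling. ∎

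For a triple $h=(h_1,h_2,h_3)$ of functions $h_i:P_i\to\mathbb R$, define
$$Dh(x^1,x^2,x^3)=\sum_ih_i(x^i),\qquad \bar h=\sum_i\mathbb E_{P_i}h_i,\qquad \|h\|=\sum_i\mathbb E_{P_i}|h_i|,$$
where $Dh$ is a function on tables. A triple $\ell$ is *trivial* if $\ell_i(x)=\xi\cdot x+\kappa_i$ with $m\sigma(\xi)+\sum\kappa_i=0$. In that case $D\ell=0$. Let $\operatorname{dist}(h)$ be the minimum of $\|h-\ell\|$ over trivial $\ell$.

Since $\bar h=\mathbb E_\mu Dh$, the condition $Dh\ge0$ implies $\bar h\ge0$. We strengthen this inequality.

**Lemma 3.2.** *Let $k=2$ and $\gamma>0$. Suppose that all $a_i\le(1-\gamma)m$ and that $m$ is large in terms of $\gamma$.*

*(i) If $Dh\ge0$, then $\bar h\gg_\gamma\operatorname{dist}(h)$.*

*(ii) Some coupling gives every table mass $\gg_\gamma m^{-2}$.*

*Proof.* Identify a table with its first column, a lattice point of the hexagon $\{0\le j_i\le a_i,\ \sum j_i=m\}$. Each value $j$ of $j_i$ occurs in at least $\gamma m$ tables. Averaging $Dh\ge0$ over them gives
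$$h_i(j)\ge-\mathbb E_{I'}h_{i'}-\mathbb E_{I''}h_{i''},\tag{3}$$
where $i',i''$ are the other indices and $I',I''$ are intervals of at least $\gamma m$ integers.

If (i) fails, there is a sequence with $m\to\infty$, $a_i/m\to\alpha_i$, $Dh\ge0$, $\|h\|=\operatorname{dist}(h)=1$ and $\bar h\to0$. By (3), the $h_i$ are uniformly bounded below. Along a subsequence, the measures $m^{-1}\sum_jh_i(j)\delta_{j/m}$ therefore converge weakly to $\phi_i\,dx+\nu_i$, where $\nu_i$ is singular and nonnegative. Passing to the limit in $Dh\ge0$ and taking absolutely continuous parts gives $\sum\phi_i(y_i)\ge0$ almost everywhere on the limiting hexagon.

The $\alpha_i$ satisfy strict triangle inequalities. Choose $z_1,z_2,z_3\in\mathbb R^3$ with sum zero and lengths $\alpha_i/2$, and let $\omega$ be uniform on the unit sphere. By Archimedes' theorem, $Y_i=\alpha_i/2+\omega\cdot z_i$ is uniform on $[0,\alpha_i]$. Also $\sum Y_i=1$, and the joint law has a density that is positive on an open ellipse projecting onto each $(0,\alpha_i)$. Now
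$$0=\lim\bar h=\mathbb E\sum_i\phi_i(Y_i)+\sum_i\nu_i(\mathbb R)/\alpha_i .$$
So each $\nu_i$ vanishes, and $\sum\phi_i(y_i)=0$ almost everywhere on the ellipse. Differentiating in the sense of distributions shows that the $\phi_i$ are affine with a common slope.

After subtracting a trivial triple from $h$, we may thus assume that the weak limits are zero. Since the $h_i$ are still uniformly bounded below, $m^{-1}\sum_{j\in I}h_i(j)\to0$ uniformly over intervals $I$. By (3), $h_i\ge-o(1)$ uniformly. Together with $\bar h\to0$ this gives $\|h\|\to0$, contradicting $\operatorname{dist}(h)=1$.

For (ii), note that whenever $Dh\ge0$, part (i) gives
$$m^{-2}\sum_{\text{tables}}Dh\ll\operatorname{dist}(h)\ll_\gamma\bar h.$$
By Farkas' lemma, for small $c=c(\gamma)$ the uniform marginals minus $cm^{-2}$ times the marginals of counting measure are the marginals of a nonnegative measure on tables. This is (ii). ∎

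**Proposition 3.3.** *Let $k=d$. There is $c>0$ such that if $m\ge1/c$ and all $|a_i/m-u_i|\le c$, then $Dh\ge0$ implies $\bar h\ge c\operatorname{dist}(h)$.*

*Proof.* For $d=2$ this is Lemma 3.2. Let $d\ge3$, and suppose there is a sequence with $m\to\infty$, $a_i/m\to u_i$, $Dh\ge0$, $\|h\|=\operatorname{dist}(h)=1$ and $\bar h\to0$. Take $\mu$ from the proof of Lemma 3.1.

Let $\mathcal T$ be the polytope of nonnegative real $3\times d$ matrices with column sums $1$ and row sums $u_i$. Its *centre* is the matrix with all columns equal. We may assume that $\mu$, rescaled by $1/m$, converges weakly to a measure $\mu_\infty$ on $\mathcal T$. Call a pair of columns *nondegenerate* if its three row sums are less than $1$.

*Step 1: the centre lies in the support of $\mu_\infty$.* Let $p$ be in the support, and obtain $p'$ by replacing two columns by their average. Take any sequence of tables whose rescalings tend to $p$, and resample those columns. We claim that $p'$ lies in the support of every weak limit of the rescaled outcome.

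For a nondegenerate pair this follows from Lemma 3.2(ii). Otherwise, the limiting centred entries $V_1,V_2,V_3$ of the first resampled column have sum zero, and are uniform on centred intervals one of whose lengths is the sum of the other two. Equality in the $L^2$ triangle inequality makes them multiples of a single centred uniform variable. So $(0,0,0)$ lies in their support, as claimed.

Consequently, for each neighbourhood $U'$ of $p'$ there is a neighbourhood $U$ of $p$ from which the transition probability into $U'$ is bounded below for large $m$. By stationarity, $p'$ lies in the support of $\mu_\infty$. A point of the support minimising the sum of squared entries must therefore be the centre.

*Step 2: pointwise lower bounds.* Call $p\in\mathcal T$ *good* if, for some neighbourhood $U$ of $p$ and all large $m$, every table in $mU$ has mass $\gg_p m^{-2(d-1)}$. The good points form an open set.

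The centre is good. Indeed, any table near it can be changed to any other by resampling the pairs $(1,2),(2,3),\dots,(d-1,d)$, making one more column correct each time. The intermediate tables stay near the centre, so each move has probability $\gg m^{-2}$ by Lemma 3.2(ii). Now apply Step 1 and stationarity.

Next, if averaging a nondegenerate pair of columns of $q$ gives a good point $p$, then $q$ is good. This is because each table near $mq$ is reached in one move from $\gg m^2$ tables near $mp$, each time with probability $\gg m^{-2}$. The constants here may depend on $q$.

Let $\mathcal R_i=\{x\in[0,5/8]^d:\sigma(x)=u_i\}$. For $x\in\mathcal R_i$, let $\pi_i(x)\in\mathcal T$ have row $i$ equal to $x$ and each row $j\ne i$ equal to
$$\frac{u_j}{d-u_i}(\mathbf 1-x).$$
As $d/3<u<3d/8$, these coefficients lie in $(2/5,3/5)$, and they equal $1/2$ when $i=3$. So the other two rows lie in the relative interiors of their sets $\mathcal R_j$.

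Every $\pi_i(x)$ is good. To see this, let $s$ be the sum of a largest and a smallest coordinate of $x$. Then $u_i/d\le s\le5/8+u_i/d<1$. The other row sums of these two columns are $(2-s)/2<1$ if $i=3$, and are less than $\frac35\cdot\frac53=1$ otherwise. So the pair is nondegenerate. Averaging it gives $\pi_i(x')$ with $x'\in\mathcal R_i$. Repeating this operation converges to the centre, and so reaches a good point in finitely many steps.

By compactness, there is $\varepsilon>0$ such that all tables within $2\varepsilon m$ of some $m\pi_i(x)$, in the maximum norm, have mass $\gg m^{-2(d-1)}$. We take $\varepsilon$ small.

*Step 3: convergence on $\mathcal R_i$.* For $x\in P_i$ and $j\ne i$, put $y^j(x)=\frac{a_j}{dm-a_i}(m\mathbf 1-x)$. Let $P_i'=P_i\cap[0,5m/8]^d$. For $x\in P_i'$, give each table with $x^i=x$ the weight
$$\max\bigl(0,\ \varepsilon-\|x^j-y^j(x)\|_\infty/m\bigr).$$
This is the same for both choices of $j\ne i$, and the total weight is $\asymp m^{d-1}$. Let $\tilde h_i(x)$ be the weighted average of $-\sum_{j\ne i}h_j(x^j)$. Then $h_i-\tilde h_i$ is a weighted average of $Dh$, so Step 2 gives
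$$\mathbb E_{P_i'}|h_i-\tilde h_i|\ll\mathbb E_\mu Dh=\bar h\to0.$$

As $\|h\|=1$, the $\tilde h_i$ are uniformly bounded and uniformly Lipschitz in $x/m$. Along a subsequence they converge uniformly to continuous functions $\phi_i$ on $\mathcal R_i$.

Let $x$ be interior to $\mathcal R_i$. By Step 2 and $\mathbb E_\mu Dh\to0$, we have $\sum_j\phi_j(x^j)=0$ on a neighbourhood of $\pi_i(x)$ in $\mathcal T$. Any two rows vary independently there. So the three functions are locally affine with a common linear part. By connectedness each $\phi_i$ is affine on $\mathcal R_i$. After subtracting a trivial triple, we may therefore assume that $\mathbb E_{P_i'}|h_i|\to0$ for each $i$.

*Step 4: the rest of $P_i$.* Complete each $x\in P_i$ to a table by rounding the coordinates of the $y^j(x)$ up or down. The resulting maps $x\mapsto x^j$ take values in $P_j'$ and are $O(1)$-to-one. Since $h_i(x)\ge-\sum_{j\ne i}|h_j(x^j)|$, the mean of the negative part of $h_i$ tends to zero. With $\bar h\to0$ this gives $\|h\|\to0$, a contradiction. ∎

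## 4. Stability

We prove Theorem 2. We may assume $\Delta\le c_1n^d$ for a small constant $c_1$, which in (b) may depend on $\varepsilon$, since otherwise the claims are trivial. Fix an integer $t$ with $|t-un|\le n^{2/3}$, and put
$$m=n-2,\qquad N=n-1,\qquad \zeta=(1+|t-un|)/n.$$

### 4.1 Fibres

Partition $[n]^d$ into $\Omega^-$ and $\Omega^+$, where
$$\Omega^-=\{\sigma(x)\le6n/5\}\quad(d=2),\qquad \Omega^-=\Bigl\{x_1+\dots+x_{d-1}\le t-1+\frac{t-n}2\Bigr\}\quad(d\ge3).$$
The low points for $S_t$ lie in $\Omega^-$ and the high points lie in $\Omega^+$, with a margin $\gg n$. Define subsets of $\{0,\dots,m\}^d$ by
$$X_1=X_2=\{x:x+\mathbf 1\in A\cup\Omega^+\},\qquad X_3=\{x:n\mathbf 1-x\in A\cup\Omega^-\}.$$

For $p\in\{0,\dots,m\}^{d-1}$, the *fibre* of $X_i$ over $p$ is $\{j:(p,j)\in X_i\}$. Let $e_i(p)$ be the number of elements of $\{0,\dots,m\}$ missing from it. Let $g_i(p)$ be the number of missing elements above its minimum, with $g_i(p)=0$ for an empty fibre. The fibre differs from the final segment $\{e_i(p),\dots,m\}$ in at most $2g_i(p)$ elements.

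Put $b_1=b_2=t-d$ and $b_3=dn-2t+1$. Call $\eta_i(p)=b_i-\sigma(p)$ the *height* of $p$. Write $\langle y\rangle=\min(N,\max(0,y))$. For $A=S_t$ we would have $e_i=\langle\eta_i\rangle$, so we define
$$h_i=e_i-\langle\eta_i\rangle.$$
Then $h_i\ge0$ at heights $\le0$, and $h_i\le0$ at heights $\ge N$.

Let $(\theta_1,\theta_2,\theta_3)=(\frac12,\frac12,1)$, and write $\sum^*h=\sum_i\theta_i\sum_ph_i(p)$. Let $Z$ count the points outside $A$ that lie in $\Omega^-$ and have a coordinate $n$, or lie in $\Omega^+$ and have a coordinate $1$. All of these belong to $S_t$. Hence
$$Z+\sum\nolimits^*h=|S_t|-|A|\le\Delta.\tag{4}$$

Call $(p_1,p_2,p_3)$ *linked* if $\sum p_i=m\mathbf 1$ and, when $d\ge3$, each $\eta_i(p_i)>-(t-n)/2$. The heights of a linked triple sum to $N$. The next lemma refines the fibre inequality of [LS].

**Lemma 4.1.** *Every linked triple satisfies $\sum_ie_i(p_i)\ge N+\max_ig_i(p_i)$.*

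*Proof.* No three elements, one from each fibre, sum to $m$. Such elements would give $x+y=z$ with $x,y\in A\cup\Omega^+$ and $z\in A\cup\Omega^-$. If $d\ge3$, the height condition puts $x,y$ in $\Omega^-$ and $z$ in $\Omega^+$, so all three lie in $A$. If $d=2$, Theorem A gives $\sigma(x),\sigma(y)\ge0.79n$ and $\sigma(z)\le1.61n$. Then $\sigma(x),\sigma(y)\le0.82n$ and $\sigma(z)\ge1.58n$, with the same contradiction.

If the first fibre is empty, then $e_1=N$ and $g_1=0$. Otherwise let $j$ be its minimum, so that $e_1=j+g_1$. Each of the $N-j$ pairs $(j_2,j_3)$ with sum $m-j$ has a missing member, so $e_2+e_3\ge N-j$. The other indices are symmetric. ∎

Take $(a_1,a_2,a_3)=(b_1,b_2,b_3-1)$, which has sum $dm$. Dropping the last coordinate identifies the slices $P_i$ with
$$B_1=B_2=\{p:0\le\eta_1(p)\le N-1\},\qquad B_3=\{p:1\le\eta_3(p)\le N\}.$$
We apply the notation of Section 3 to the restrictions of the $h_i$ to the $B_i$. By Lemma 4.1, $Dh\ge\max_ig_i\ge0$ on tables.

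Choose a trivial $\ell$ minimising $\|h-\ell\|$. By symmetry and convexity we may take $\ell_1=\ell_2$. Then, for some $\xi\in\mathbb R^{d-1}$ and $\kappa\in\mathbb R$,
$$\ell_1(p)=\ell_2(p)=\xi\cdot(p+\mathbf 1)+\kappa,\qquad \ell_3(p)=-\xi\cdot(n\mathbf 1-p)-2\kappa.\tag{5}$$
Define
$$\tau=\max_i\max_{[0,m]^{d-1}}|\ell_i|,\qquad E=n^{d-1}\|h-\ell\|,\qquad F=\sum\nolimits^*_{p\notin B_i}|h|,\qquad G=\sum\nolimits^*_{p\in B_i}g,$$
and put $\mathcal E=E+F+G+Z$. Note that $\tau\ll\|\ell\|\le2\|h\|\ll n$. Outside $B_i$ the fibres for $S_t$ are full or empty. Therefore
$$|A\triangle S_t|\ll\mathcal E+\tau n^{d-1}.\tag{6}$$

### 4.2 Two estimates

**Lemma 4.2.** $\mathcal E\ll\Delta+\zeta\tau n^{d-1}$.

*Proof.* Put $Y=n^{d-1}\|h\|\ll E+\tau n^{d-1}$ and $\Lambda=f_d(v)m^{d-1}$. By (1) and $f_d(u)=2f_d(v)$, we have $\theta_i|B_i|=(1+O(\zeta))\Lambda$. So
$$\sum\nolimits^*_{p\in B_i}h=\Lambda\bar h+O(\zeta Y).$$
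Proposition 3.3 gives $\Lambda\bar h\gg E$. Averaging Lemma 4.1 over a coupling gives $\Lambda\bar h\gg G$. By (4),
$$c(E+G)+Z+\sum\nolimits^*_{p\notin B_i}h\le\Delta+O(\zeta Y).\tag{7}$$
If $d=2$, no height reaches $N$, so the last sum equals $F$. The lemma follows because $\zeta=o(1)$.

Let $d\ge3$. We must bound $F$. Let $w_i(j)$ be $\theta_i$ times the number of $p$ with $\eta_i(p)=j$. Let $H_i(j)$ be the mean of $h_i$ over these $p$, or $0$ if there are none. By (1),
$$w_i(j)=\frac\Lambda m\bigl(\rho_i(j/m)+O(\zeta)\bigr).\tag{8}$$

Call an integer triple $(j_1,j_2,j_3)$ *tight* if $-(t-n)/2<j_i\le b_i$ and $\sum j_i=\sum\langle j_i\rangle=N$. Lemma 3.1 in dimension $d-1$ couples the three corresponding levels. Averaging Lemma 4.1 gives
$$H_1(j_1)+H_2(j_2)+H_3(j_3)\ge0\quad\text{for tight triples}.\tag{9}$$

Let $K$ be a large constant. The implied constants below do not depend on $K$. By averaging, there is an integer $1\le k\le K$ with
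$$\sum_iw_i(k)|H_i(k)|\ll E/K+\tau n^{d-2}.\tag{10}$$
We split $\sum^*h=\sum_{i,j}w_i(j)H_i(j)$ into three ranges.

*Heights $k\le j\le N-2k$.* Apply Lemma 3.1 in dimension $d$ to the smaller cube with $m'=N-3k$ and row sums
$$a_1'=b_1-k,\qquad a_3'=b_3-k,\qquad a_2'=b_2-k-(d-1)(3k-1).$$
Add $k$ to each entry of the last column. This gives a random tight triple $(J_1,J_2,J_3)$ with entries in $[k,N-2k]$. For $j$ in that range,
$$\Lambda\,\mathbb P(J_i=j)=(1+O(K\zeta))\,w_i(j).$$
This follows from (1) when $\rho_i$ is bounded below on $[0,1]$, which holds unless $d=i=3$. In that case it follows because both relevant level counts equal $\max(0,b_3-j+1)$. Averaging (9) shows that this range contributes at least $-O(K\zeta Y)$.

*Heights $j>N-2k$.* Write $j=N-s$. As in [KL], give the other two rows the heights $\lfloor s/2\rfloor$ and $\lceil s/2\rceil$, in a fixed order. Both are at most $k$. If $j\le b_i$, then $s\ge N-b_1>n-t+1$, and the triple is tight. Multiply (9) by $w_i(j)$ and sum. This range then contributes at least
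$$-\sum_i\sum_{j\le k}\omega_i(j)H_i(j),$$
where $\omega_i(j)$ is a sum of at most two terms $w_{i'}(N-2j+O(1))$ for each $i'\ne i$. It vanishes for $j\le-(t-n)/2$. By (8) and Lemma 2.1,
$$0\le\omega_i(j)\le(1-c)w_i(j).$$

Put $F^+=\sum_i\sum_{j\le0}w_i(j)H_i(j)$. Using only the triples with $s\le0$ shows that $\sum_i\sum_{j\ge N}w_i(j)|H_i(j)|\le F^+$. Hence $F\le2F^+$.

*Heights $j<k$.* These are left with coefficients $w_i(j)-\omega_i(j)$. The heights $j\le0$ contribute at least $cF^+$. For $1\le j<k$, average (9) over the other heights $j'$ and $N-j-j'$, with $N/3\le j'\le N/2$. These levels all have size $\gg n^{d-2}$, so $H_i(j)\ge-O(\|h\|)$. The heights $1\le j<k$ therefore contribute at least $-O(K\zeta Y)$.

The remaining terms $-\omega_i(k)H_i(k)$ are controlled by (10). Using (4), we obtain
$$F\ll\Delta+E/K+K\zeta(E+\tau n^{d-1}).$$
By (7), the same bound holds for $\mathcal E$. Taking $K$ large and then $n$ large absorbs the terms in $E$. ∎

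**Lemma 4.3.** $\tau^2n^{d-2}\ll E+F+n^{d-2}$.

*Proof.* We may assume that $\tau$ exceeds a large constant. The point $q_i=\frac{b_i}{d-1}\mathbf 1$ has height zero and lies at distance $\gg n$ from the boundary of $[0,m]^{d-1}$. Let $U_i$ be the set of real points of height zero within $\gamma n$ of $q_i$, where $\gamma$ is a small constant. Put $\tau_0=\max_i\max_{U_i}|\ell_i|$.

The component of $\xi$ orthogonal to $\mathbf 1$ is $O(\tau_0/n)$. So is the other component, because $\sum\ell_i(q_i)=N\sigma(\xi)/(d-1)$. Thus $\tau\ll\tau_0$.

Since $|\xi|\ll\tau/n$, there are an index $i$ and a ball $U$ of radius between $cn$ and $\gamma n$, centred in $U_i$, on which $\ell_i$ has constant sign and $|\ell_i|\ge3c'\tau$. Take the constant $c'$ so small that $U$ contains $\gg n^{d-2}$ lattice points of each integer height in $[-c'\tau,c'\tau]$.

Suppose $\ell_i<0$ on $U$. At heights in $[1,c'\tau]$ we have $h_i\ge-c'\tau$, so $h_i-\ell_i\ge2c'\tau$. Hence $E\gg\tau^2n^{d-2}$.

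Suppose $\ell_i>0$ on $U$, and let $p\in U$ be a lattice point with height in $[-c'\tau,-1]$. It lies in $\gg n^{d-1}$ linked triples whose other members satisfy $p_j\in B_j$. Indeed, we may take $p_j$ near $\frac{u_j}{d-u_i}(m\mathbf 1-q_i)$, which is an interior point of height $(\frac{u_j}{d-u_i}+o(1))m$. Averaging Lemma 4.1 over these triples gives
$$h_i(p)=e_i(p)\ge\eta_i(p)+\ell_i(p)-O(E/n^{d-1})\ge2c'\tau-O(E/n^{d-1}).$$
So either $E\gg\tau n^{d-1}\gg\tau^2n^{d-2}$, or summing over $p$ gives $F\gg\tau^2n^{d-2}$. ∎

### 4.3 Proof of Theorem 2

Take $t=\lfloor un\rfloor$, so that $\zeta\ll1/n$. Lemmas 4.2 and 4.3 give
$$\mathcal E+\tau^2n^{d-2}\ll\Delta+n^{d-2}.\tag{11}$$
Together with (6), this proves (a).

For (c), let $\Delta\le c_0n^{d-1}$. By (11), $\tau\ll\sqrt n$ and $\|h-\ell\|\ll c_0$. Since $h_1$ is integer-valued, the mean distance from $\ell_1$ to $\mathbb Z$ on $B_1$ is $O(c_0)$.

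The set $B_1$ contains a cube of side $\gg n$. An arithmetic progression with $L\ge2$ terms and difference $|\beta|\le1/2$ has mean distance $\gg\min(1,L|\beta|)$ from $\mathbb Z$. As $|\xi|\ll n^{-1/2}$, for small $c_0$ we deduce that $n|\xi|\ll c_0$. It follows that $\kappa=k+O(c_0)$ for an integer $k=O(\sqrt n)$. By (5), we have $h_1=k$ and $h_3=-2k$ on all but an $O(c_0)$ proportion of $B_1$ and $B_3$ respectively.

Now repeat the construction of Section 4.1 with $t'=t+k$, using primes for the new quantities. The heights change by $k,k,-2k$, and $e_i'=e_i$ on $B_i\cap B_i'$. So $h_i'=0$ on at least half of $B_i'$.

The mean absolute value of an affine function over any half of $B_i'$ is at least a constant times its maximum absolute value on $[0,m]^{d-1}$. Hence $\tau'n^{d-1}\ll E'$. Since $\zeta'=o(1)$, Lemma 4.2 gives $\mathcal E'\ll\Delta$. Now (6) gives $|A\triangle S_{t'}|\ll\Delta$, proving (c).

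For (b), we may assume by (c) that $\Delta>c_0n^{d-1}$. Return to $t=\lfloor un\rfloor$, and put $\lambda=\mathbf 1-(\xi,0)$ and $T=t+\kappa$. By (11), $\tau\ll\sqrt{c_1}\,n$. So for small $c_1$ the pair $(\lambda,T)$ is in the required range, its low points lie in $\Omega^-$, and its high points lie in $\Omega^+$.

By (5), the fibres associated with $S(\lambda,T)$ are final segments missing $\langle\eta_i+\ell_i\rangle+O(1)$ elements. On $B_i$ we have $|e_i-\langle\eta_i+\ell_i\rangle|\le|h_i-\ell_i|$. Off $B_i$, the numbers $\langle\eta_i+\ell_i\rangle$ and $\langle\eta_i\rangle$ differ on $O((\tau+1)n^{d-2})$ fibres, by at most $\tau$ on each. Therefore
$$|A\triangle S(\lambda,T)|\ll\mathcal E+\tau^2n^{d-2}+n^{d-1}\ll\Delta.\qquad∎$$

## 5. The exact result and the count

Call $(\lambda,T)$ *admissible* if $\|\lambda-\mathbf 1\|_\infty\le\varepsilon_0$ and $|T/n-u|\le\varepsilon_0$, where $\varepsilon_0=\varepsilon_0(d)$ is small. Call it *straight* if also $\lambda=\mathbf 1$ and $T$ is an integer. Fix an admissible pair and write $S=S(\lambda,T)$.

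Each point outside $S$ has a *room* $r\in[n-1]^d$ and a *depth* $\delta>0$:

- a low point $x$ has $r=n\mathbf 1-x$ and $\delta=T-\lambda\cdot x$;
- a high point $z$ has $r=z-\mathbf 1$ and $\delta=\lambda\cdot z-2T+1$.

In these two cases $\lambda\cdot r$ equals $n\sigma(\lambda)-T+\delta$ and $2T+\delta-1-\sigma(\lambda)$ respectively. Since $d/3<u\le2d/5$, it follows that
$$\sigma(r)\ge0.54\,dn,\qquad \beta:=\frac{T+(\delta-1)/2}{\lambda\cdot r}\in[0.4,\,0.7].\tag{12}$$

The *type* of the point records whether it is low or high, together with the least $R_1,\dots,R_d,s\in\{1,2,4,\dots\}$ such that $R_i\ge r_i$ and $s\ge\delta$. The *weight* of the type is
$$V=sR_1\cdots R_d/n.$$
There are $O(\log^{d+1}n)$ types. By (12), the largest coordinate of $r$ is at least $n/2$ and the second largest is $\gg n$. So every type has weight $V\gg n$.

For $A\subseteq[n]^d$, let $W(A)=W_{\lambda,T}(A)$ be the total weight of the distinct types occurring in $A\setminus S$. A set of *witnesses* consists of one point of $A$ of each such type.

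**Lemma 5.1.** *Let $A$ be sum-free. There is a family of disjoint pairs in $S$, determined by $(\lambda,T)$ and a set of witnesses, none of which is contained in $A$. It has at least $cW(A)-Cn^{d-1}$ pairs. If $(\lambda,T)$ is straight, it has at least $cW(A)$ pairs.*

*Proof.* If $(\lambda,T)$ is not straight, discard the types with $s\le8$. Their total weight is $O(n^{d-1})$.

Consider a remaining witness, and choose $j$ with $r_j\ge n/2$. Let $\varepsilon$ be a small constant. For $i\ne j$, choose an integer $y_i\in[1,r_i]$ with $|y_i-\beta r_i|\le\varepsilon r_i+1$. Then choose an integer $y_j$ so that $k=\lambda\cdot y-T$ satisfies
$$|k-(\delta-1)/2|\le\varepsilon\delta+\lambda_j/2.$$
There are $\gg V$ choices of $y$. By the definition of $\beta$, we have $|y_j-\beta r_j|=O(\varepsilon n)$. Hence, for every $i$,
$$1\le y_i\le r_i,\qquad y_i\asymp r_i+1-y_i\asymp R_i.$$
Moreover $0\le k\le\delta-1$ and $k+1\asymp\delta-k\asymp s$. In the straight case this uses that $k$ and $\delta$ are integers. Otherwise it uses $\delta>8$.

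If the witness is a low point $x$, pair $y$ with $x+y$. If it is a high point $z$, pair $y$ with $z-y$, discarding the possible choice $y=z/2$. Both members $q$ of the pair lie in $[n]^d$ and satisfy $T\le\lambda\cdot q<2T$. For a high witness, the upper bound uses $\delta-1<T$, which follows from $u>d/3$. The pair forms a solution with the witness, so it is not contained in $A$.

Each member $q$ of such a pair satisfies one of the following:

- $q_i\asymp R_i$ for all $i$, and $\lambda\cdot q-T+1\asymp s$;
- $n+1-q_i\asymp R_i$ for all $i$, and $2T-\lambda\cdot q\asymp s$.

So each point is used by $O(1)$ types, and $O(1)$ times by each. The pairs form a multigraph of bounded degree, which has a matching containing a constant proportion of its edges. ∎

**Proof of Theorem 1.** If $M-|A|\le cn$, then Theorem 2(c) gives a straight pair $(\mathbf 1,t)$ with $|A\triangle S_t|\le Ccn$. If $A\not\subseteq S_t$, then $W(A)\gg n$, and Lemma 5.1 gives $|S_t\setminus A|\gg n$. For small $c$ this is a contradiction. ∎

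For counting we combine containers, removal and stability, as in [G1, Gh], but we work separately on each type. We use two standard theorems.

- *Containers* ([BMS]; [ST, Corollary 3.6]). Let $\gamma>0$. Every regular linear 3-uniform hypergraph on $L$ vertices, of sufficiently large degree, has a family of at most $2^{\gamma L}$ vertex sets such that each independent set lies in one of them and each spans at most a $\gamma$ proportion of the edges.
- *Removal* [G2, Theorem 1.5]. For each $\varepsilon>0$ there is $\gamma>0$ with the following property. If subsets $C_1,C_2,C_3$ of a finite abelian group $G$ have at most $\gamma|G|^2$ solutions of $x+y=z$ in $C_1\times C_2\times C_3$, then all solutions can be destroyed by deleting at most $\varepsilon|G|$ elements.

Apply the first theorem to the hypergraph of solutions on three copies of $G$, and then apply the second. This gives the following statement.

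$(*)$ *For each $\varepsilon>0$ and every sufficiently large finite abelian group $G$, there is a family of at most $2^{\varepsilon|G|}$ triples $(C_1,C_2,C_3)$ of subsets of $G$ such that every solution-free triple of subsets is contained in one of them, and each becomes solution-free after deleting at most $\varepsilon|G|$ elements.*

**Lemma 5.2.** *Fix $\varepsilon>0$ and let $n$ be large. Fix an admissible pair and a set $\mathcal U$ of types with total weight $W$. There is a family of at most $2^{\varepsilon W}$ sets $\Gamma\subseteq[n]^d$ such that:*

*(i) every sum-free $A$ whose points outside $S$ have types in $\mathcal U$ lies in some $\Gamma$;*

*(ii) each $\Gamma$ has a sum-free subset $\Gamma'$ with $|\Gamma\setminus\Gamma'|\le\varepsilon W$.*

*Proof.* Let $\Gamma_0$ consist of $S$ and all points with types in $\mathcal U$. Consider a solution $x+y=z$ in $\Gamma_0$. The numbers
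$$\delta_1=T-\lambda\cdot x,\qquad \delta_2=T-\lambda\cdot y,\qquad \delta_3=\lambda\cdot z-2T+1$$
sum to $1$. Among the summands that are low, and $z$ if it is high, choose a point of greatest depth. By symmetry we may assume it is $x$ or $z$. Let its type have parameters $R_1,\dots,R_d,s$. Then each $\delta_l\le s$, so each $\delta_l\in[-2s,s]$. Furthermore, for all $i$:

- if the type is low, then $n-x_i,\ y_i,\ n-z_i\in[0,R_i]$;
- if the type is high, then $x_i-1,\ y_i-1,\ z_i-1\in[0,R_i]$.

For each type, let $U_1,U_2,U_3\subseteq[n]^d$ be the sets defined by these depth and coordinate conditions on $x,y,z$ separately. Up to swapping summands, every solution in $\Gamma_0$ lies in $U_1\times U_2\times U_3$ for some type in $\mathcal U$.

Fix a type and an index $j$ with $R_j\ge n/2$. Reduce coordinate $j$ modulo $10s$, and each coordinate $i\ne j$ modulo $10R_i$. This maps $\mathbb Z^d$ onto a group $G$ with $|G|\asymp V\gg n$.

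The kernel contains no nonzero vector $w$ with all $|w_i|\le3R_i$ and $|\lambda\cdot w|\le7s$. Indeed, such a vector has $w_i=0$ for $i\ne j$, and then $|w_j|<10s$. Consequently the map is injective on each $U_l$, and a triple in $U_1\times U_2\times U_3$ is a solution exactly when its image is.

For each type in $\mathcal U$, apply $(*)$ with a small multiple of $\varepsilon$, choose one of the resulting triples, and pull it back to sets $C_l\subseteq U_l$. Let $\Gamma$ be $\Gamma_0$ with all the sets $U_l\setminus C_l$ removed. There are at most $2^{\varepsilon W}$ outcomes.

Choosing triples that contain the images of the sets $A\cap U_l$ gives (i). Making the deletions from $(*)$ for every type gives (ii). ∎

**Proof of Theorem 3.** The set $S(\lambda,T)$ is determined by the signs of $2n^d$ linear forms in $d+1$ variables, so there are $n^{O(1)}$ such sets. Let $\mathcal L$ contain all straight pairs and one admissible pair for each other set arising from an admissible pair.

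For each sum-free $A$, choose a pair in $\mathcal L$ minimising $W_{\lambda,T}(A)$, and call the minimum $W$. We first count the sets with $W>0$, and hence $W\gg n$.

Let $\gamma$ be a small constant. Fix the minimising pair and the set of types, in $2^{O(\log^{d+1}n)}$ ways. This determines $W$. Then fix a container $\Gamma\supseteq A$ from Lemma 5.2 with $\varepsilon=\gamma/4$, in at most $2^{\gamma W/4}$ ways.

If $|\Gamma'|\le M-\gamma W$, there are at most $2^{M-3\gamma W/4}$ choices for $A$.

Otherwise, Theorem 2 applied to $\Gamma'$ gives a pair $(\lambda',T')\in\mathcal L$, depending only on $\Gamma$, such that $S'=S(\lambda',T')$ satisfies
$$|\Gamma\setminus S'|\ll\gamma W.$$
By part (c), we may take this pair straight unless $W>c_0n^{d-1}/\gamma$. By minimality, $W_{\lambda',T'}(A)\ge W$.

Fix witnesses for $A$ with respect to $(\lambda',T')$, in $2^{O(\log^{d+2}n)}$ ways. For small $\gamma$, Lemma 5.1 then gives at least $c'W$ disjoint forbidden pairs in $S'$, whether or not $(\lambda',T')$ is straight. Here $c'$ is independent of $\gamma$. Since $|S'|\le M$, the number of choices for $A$ is at most
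$$2^{M+O(\gamma W)}(3/4)^{c'W}\le2^{M-3\gamma W/4},$$
provided $\gamma$ is small enough.

Summing over all choices and using $W\gg n$, we find that at most $2^{M-cn}$ sum-free sets have $W>0$.

If $W=0$, then $A\subseteq S(\lambda,T)$ for a pair in $\mathcal L$. By Theorem 1, either $S(\lambda,T)$ lies in some $S_t$, or it has fewer than $M-cn$ points. The second case accounts for at most $n^{O(1)}2^{M-cn}$ sets. After decreasing $c$, this proves the first assertion.

Finally, put $t_0=\lfloor un\rfloor$. By (1), $|S_t\triangle S_{t_0}|\gg|t-t_0|n^{d-1}$ for $1\le t\le dn$. Theorem 2(a) therefore gives
$$M-|S_t|\gg(t-t_0)^2n^{d-2}\qquad\text{when }|t-t_0|\ge C.$$
With Theorem 1, this shows that $\sum_t2^{|S_t|}\asymp2^M$.

For $t<t'$ we have $|S_t\cap S_{t'}|\le M-cn$. Indeed, either $|S_t|\le M-n$, or $t=un+O(\sqrt n)$ and $S_t\setminus S_{t'}$ contains $\gg n^{d-1}$ points with coordinate sum $t$. By the Bonferroni inequalities, the number of sets contained in some $S_t$ is
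$$\sum_t2^{|S_t|}-O(n^22^{M-cn}).$$
This completes the proof. ∎

## References

[BMS] J. Balogh, R. Morris and W. Samotij, Independent sets in hypergraphs, *J. Amer. Math. Soc.* 28 (2015), 669–709.

[C] P. J. Cameron, Sum-free subsets of a square, manuscript, 2002.

[ER] C. Elsholtz and L. Rackham, Maximal sum-free sets of integer lattice grids, *J. Lond. Math. Soc.* (2) 95 (2017), 353–372.

[Gh] A. Ghosal, On the number of sum-free subsets of the square grid, arXiv:2510.15621.

[G1] B. Green, The Cameron–Erdős conjecture, *Bull. Lond. Math. Soc.* 36 (2004), 769–778.

[G2] B. Green, A Szemerédi-type regularity lemma in abelian groups, with applications, *Geom. Funct. Anal.* 15 (2005), 340–376.

[G3] B. Green, 100 open problems, manuscript.

[KL] P. Keevash and J. Lim, On the largest sum-free subset of the lattice cube, arXiv:2605.00816.

[LS] S. Lepsveridze and Y. Sun, Size of the largest sum-free subset of $[n]^3$ and $[n]^4$, arXiv:2311.18289.

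[LWWY] H. Liu, G. Wang, L. Wilkes and D. Yang, Shape of the asymptotic maximum sum-free sets in integer lattice grids, *European J. Combin.* 107 (2023), 103614.

[Sa] A. A. Sapozhenko, The Cameron–Erdős conjecture, *Discrete Math.* 308 (2008), 4361–4369.

[ST] D. Saxton and A. Thomason, Hypergraph containers, *Invent. Math.* 201 (2015), 925–992.
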